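\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\cY}{Y^{\vee}}
\newcommand{\ch}{h^{\vee}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dS}{\mathrm{S}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\Av}{Av}
\newcommand{\rk}[1]{\medskip\noindent\textbf{#1}\quad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Reshetikhin--Turaev invariants of Seifert $3$--manifolds\\
for simple Lie algebras, by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
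\maketitle

\begin{abstract}
We give a short proof of the formula of Hansen and Takata for the
Reshetikhin--Turaev invariants of all oriented Seifert manifolds, for every
complex simple Lie algebra and every level. The closed formula for the
associated representation of $\SL(2,\Z)$, on which it rests, is obtained by
completing one square in a finite average. The argument needs no reciprocity
formula for Gauss sums and no theta functions, and no Gauss sum has to be
evaluated. The asymptotic expansions for lens spaces follow.
\end{abstract}

\section{Introduction}

Witten's work on Chern--Simons theory \cite{Witten} predicted an invariant of
closed oriented $3$--manifolds for each simply connected compact simple Lie
group and each positive level. Reshetikhin and Turaev \cite{RT} constructed
such invariants from surgery presentations, using quantum
$\mathfrak{sl}_2(\C)$ at a root of unity. Their construction applies to any
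modular category \cite{Turaev}, and so gives RT--invariants $\tau_r^{\frg}$ for
every finite dimensional complex simple Lie algebra $\frg$, see \cite{BK}.

Witten also predicted how the invariants behave at large level, and Seifert
manifolds have been a main test of this prediction. For $\mathfrak{sl}_2(\C)$,
closed formulas were found by Jeffrey \cite{Jeffrey} for lens spaces, by
Rozansky \cite{Rozansky} for orientable base, and by Hansen \cite{Hansen} for
arbitrary base. Hansen and Takata \cite[Theorem 4.3]{HT} then treated all
oriented Seifert manifolds and all $\frg$.

The purpose of this paper is a simpler proof of their theorem, which is
Theorem~\ref{thm:seifert} below. A surgery presentation expresses the invariant
through matrices $\mR(U)$, where $\mR=\mR_\kappa$ is a representation of
$\SL(2,\Z)$ depending on $\frg$ and the shifted level $\kappa$. These matrices
arise as long words in two generators. The difficulty is to collapse such a
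word to a single Gauss sum with the correct phase. We do this for all matrix
entries in Theorem~\ref{thm:rep}, which is \cite[Theorem 2.6 and
Corollary 2.7]{HT}.

We write the expected value of $\mR(U)$ as an operator $K_U$ that averages a
function on the weight lattice against the exponential of a quadratic form. The
proof then consists of two observations. First, $K_Uf$ is defined at all
rational points and vanishes off the weight lattice. When we compose $K_U$ with
a generator, the intermediate variable may therefore run over a finer lattice,
and on that lattice the square can be completed. This gives the expected answer
up to a constant. Second, if $(a,c)$ is the first column of $U$, the constant
depends only on the product $ac\kappa$. It can thus be read off at level
$|ac|\kappa$ from the case $a=c=1$, where the answer is already known.

Our starting point is the same as that of \cite{HT}. It consists of the
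standard modular data of $\frg$, including the fact that $\mR_\kappa$ is a
representation; Hansen's surgery computation for an arbitrary modular category
(Theorem~\ref{thm:hansen}); and textbook facts on Weyl groups and Dedekind
sums. None of the results proved in \cite{HT} is used.

Let us compare with earlier work. Following Jeffrey, the proof in \cite{HT}
runs along a continued fraction and applies a multidimensional reciprocity
formula for Gauss sums at each step. It counts alcoves in auxiliary
parallelepipeds to bring the sums into the required form, and it treats
vanishing numerators and the sign of $U$ separately. These steps do not occur
here. Turaev \cite{TuraevRec} and Deloup and Turaev \cite{DT} derive
reciprocity formulas from the Gauss sum of a tensor product of lattices, and
our constant is a sum of that kind.

There is also a route through theta functions. The representation $\mR$ is, up
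to scalars, the alternating part of a finite Weil representation
\cite{KP,Charles}, so Theorem~\ref{thm:rep} is an alternating version of
Shintani's formula \cite[Proposition 1.6]{Shintani}. That route needs the
transformation law of theta functions under a general matrix and a comparison
of multipliers. Zemel \cite{Zemel} recovers Shintani's formula without theta
functions, using $p$--adic Weil representations and their metaplectic covers.
Our $K_U$ is an elementary counterpart of the integral operators used there,
and composing such operators by completing a square goes back to Weil
\cite{Weil}. Averages of quadratic exponentials were used as matrix entries by
Hannay and Berry \cite{HB}; see also \cite{Mezzadri}. Our contribution is the
short argument made from the two observations above, which we have not found in
the literature.

Sect.~\ref{sec:rep} contains the proof of the formula for $\mR(U)$.
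Sect.~\ref{sec:seifert} fixes notation for Seifert manifolds, and their
invariants are computed in Sect.~\ref{sec:RT}. Lens spaces are treated in
Sect.~\ref{sec:lens}. An appendix, which the proof does not need, checks the
value of our constant independently.

\section{Formulas for the representations of $\SL(2,\Z)$}\label{sec:rep}

Let $\frg$ have rank $l$, Weyl group $W$, positive roots $\Delta_+$, Weyl
vector $\rho$ and dual Coxeter number $\ch$. Normalize the inner product so
that long roots have squared length $2$. The weight lattice $X$ and the coroot
lattice $\cY$ are $W$--stable and dual to each other, and $\cY$ is even. In
particular $\cY\subseteq X$. We abbreviate
\[
P=|\Delta_+|,\qquad v=\operatorname{vol}(\cY),\qquad
e(t)=\exp(\pi i t),\qquad \eta=e(|\rho|^2/\ch).
\]
Thus $e$ has period $2$, and $X/N\cY$ has $|N|^lv^2$ elements for each integer
$N\neq0$.

For an integer $\kappa\geq\ch$, let $I$ be the set of weights in the open
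alcove, that is, of $\lambda\in X$ with $0<\la\lambda,\alpha\ra<\kappa$ for all
$\alpha\in\Delta_+$. It contains $\rho$. Put
\[
\Xi=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\Theta=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
For every $\kappa\geq\ch$ there is a representation $\mR=\mR_\kappa$ of
$\SL(2,\Z)$ on $\C^I$ with
\begin{equation}\label{eq:R}
\begin{aligned}
\mR(\Xi)_{\lambda\mu}&=\frac{i^P}{\kappa^{l/2}v}\sum_{w\in W}\det(w)\,
   e\bigl(-2\la\lambda,w\mu\ra/\kappa\bigr),\\
\mR(\Theta)_{\lambda\mu}&=\delta_{\lambda\mu}\,\eta^{-1}e(|\lambda|^2/\kappa),
\end{aligned}
\end{equation}
see \cite{KP} or \cite[Sect.~3.3]{BK}.

In this section $U=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
denotes an element of $\SL(2,\Z)$ with $c\neq0$. The Dedekind symbol and the
integer valued Rademacher function are
\[
\dS(d/c)=\frac3c\sum_{j=1}^{|c|-1}\cot\frac{\pi j}{c}\cot\frac{\pi dj}{c},
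\qquad \Phi(U)=\frac{a+d}{c}-\dS(d/c).
\]
The symbol $\dS$ is odd, has period $1$, and satisfies $\dS(d/c)=\dS(a/c)$.
Clearly $\Phi(\Xi)=0$ and $\Phi(-U)=\Phi(U)$. We also have
\begin{equation}\label{eq:Phi}
\Phi(\Theta^jU\Theta^k)=\Phi(U)+j+k,\qquad
\Phi(\Xi U)=\Phi(U)-3\sign(ac)\quad(a\neq0).
\end{equation}
The first rule is immediate, and the second is Dedekind's classical identity
$\dS(a/c)+\dS(c/a)=(a^2+c^2+1)/(ac)-3\sign(ac)$, see \cite{RG}.

\rk{The operators $K_U$}
Let $\mH$ be the space of functions $f\colon X\to\C$ with
\[
f(wx+\kappa\nu)=\det(w)f(x)\qquad(w\in W,\ \nu\in\cY).
\]
The closed alcove is a fundamental domain for $W\ltimes\kappa\cY$. Its interior
points have trivial stabilizer, and each boundary point is fixed by a
reflection \cite[Chap.~4]{Humphreys}. Restriction to $I$ therefore identifies
$\mH$ with $\C^I$, and we let $\mR$ act on $\mH$. The basis vector $f_\mu$,
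$\mu\in I$, has value $\det(w)$ at $w\mu+\kappa\nu$ and vanishes at all other
points. We have $\mR(U)_{\lambda\mu}=(\mR(U)f_\mu)(\lambda)$.

Call a function on a lattice periodic if it is invariant under a subgroup of
finite index, and write $\Av$ for its average over the finite quotient. This
average is independent of the subgroup and invariant under translations. If $Q$
is a polynomial with rational coefficients in lattice coordinates, then $e(Q)$
is periodic. All averages below are taken over $X$. Put
\[
Q_U(x,y)=\frac{a|x|^2-2\la x,y\ra+d|y|^2}{c\kappa},\qquad
C_U=(i\sign c)^P\,\eta^{-\Phi(U)}\,(\kappa|c|)^{l/2}\,v,
\]
and define, for $f\in\mH$ and every rational point $x\in X\otimes\Q$,
\[
K_Uf(x)=C_U\Av_y\,e(Q_U(x,y))f(y).
\]

\begin{lem}\label{lem:support}
If $x\notin X$, then $K_Uf(x)=0$. If $x\in X$ and $\mu\in I$, then
\[
K_Uf_\mu(x)=\frac{(i\sign c)^P\eta^{-\Phi(U)}}{(\kappa|c|)^{l/2}v}
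\sum_{w\in W}\det(w)\sum_{\nu\in\cY/c\cY}e\bigl(Q_U(x,w\mu+\kappa\nu)\bigr).
\]
\end{lem}

\begin{proof}
For $y\in X$ and $\nu\in\cY$ we have
\[
Q_U(x,y+c\kappa\nu)-Q_U(x,y)=-2\la x,\nu\ra+2d\la y,\nu\ra+cd\kappa|\nu|^2,
\]
and the last two terms are even integers. So translating $y$ by $c\kappa\nu$
multiplies the function being averaged by $e(-2\la x,\nu\ra)$. If $x\notin X$,
this factor differs from $1$ for some $\nu$, and the average vanishes. If
$x\in X$, the factor is always $1$, and we may average over the
$(\kappa|c|)^lv^2$ points of $X/c\kappa\cY$. There the support of $f_\mu$
consists of the distinct points $w\mu+\kappa\nu$ with $w\in W$ and
$\nu\in\cY/c\cY$.
\end{proof}

Say that $U$ is \emph{good} if $\mR(U)f=K_Uf$ on $X$ for all $f\in\mH$.

\begin{lem}\label{lem:base}
Whether $U$ is good depends only on $c$ and on $a$ modulo $c$. Every $U$ with
$c=1$ is good.
\end{lem}

\begin{proof}
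The operator $\mR(\Theta)$ is multiplication by $\eta^{-1}e(|x|^2/\kappa)$,
since this function on $X$ is invariant under $W\ltimes\kappa\cY$. Replacing
$U$ by $\Theta^jU\Theta^k$ adds $(j|x|^2+k|y|^2)/\kappa$ to $Q_U$ and
multiplies $C_U$ by $\eta^{-j-k}$, so it preserves goodness. The matrices
$\Theta^jU\Theta^k$ are exactly those with the same $c$ and the same $a$ modulo
$c$. Finally, Lemma~\ref{lem:support} shows that $K_\Xi f_\mu$ lies in $\mH$
and has the values $\mR(\Xi)_{\lambda\mu}$ on $I$. So $\Xi$ is good.
\end{proof}

\begin{lem}\label{lem:main}
If $U$ is good and $a\neq0$, then $\Xi U$ is good.
\end{lem}

\begin{proof}
Let $f\in\mH$ and $z\in X$. Since $\Xi$ and $U$ are good,
\[
\mR(\Xi U)f(z)=C_\Xi\Av_x\,e(Q_\Xi(z,x))K_Uf(x).
\]
By Lemma~\ref{lem:support}, $K_Uf$ vanishes off $X$. We may therefore let $x$
run over the finer lattice $a^{-1}X$, provided we multiply by the index
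$|a|^l$. Writing $x=u/a$, we get
\[
\mR(\Xi U)f(z)=C_\Xi C_U|a|^l\Av_{u,y}\,
e\bigl(Q_\Xi(z,u/a)+Q_U(u/a,y)\bigr)f(y).
\]
Now complete the square. As
$\Xi U=\left(\begin{smallmatrix}-c&-d\\a&b\end{smallmatrix}\right)$ and
$ad-bc=1$,
\[
Q_\Xi(z,u/a)+Q_U(u/a,y)=\frac{|u-y-cz|^2}{ac\kappa}+Q_{\Xi U}(z,y).
\]
Average over $u$ first. The translation by $y+cz\in X$ has no effect, so
\begin{equation}\label{eq:step}
\mR(\Xi U)f(z)=\gamma\cdot K_{\Xi U}f(z),\qquad
\gamma=\frac{C_\Xi C_U|a|^l}{C_{\Xi U}}\Av_u\,e\Bigl(\frac{|u|^2}{ac\kappa}\Bigr).
\end{equation}
By \eqref{eq:Phi}, the constant is $\gamma=\gamma(ac\kappa)$, where
\begin{equation}\label{eq:gamma}
\gamma(N)=(i\sign N)^P\,\eta^{-3\sign N}\,|N|^{l/2}\,v\,\Av_u\,e(|u|^2/N).
\end{equation}

The function $\gamma(N)$ does not involve the level, and
$\gamma(-N)=\overline{\gamma(N)}$. So it remains to show that $\gamma(N)=1$ for
$N\geq\ch$. We apply \eqref{eq:step} \emph{at level $N$} to $U=\Theta\Xi$,
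which has $a=c=1$. Both $\Theta\Xi$ and $\Xi\Theta\Xi$ have lower left entry
$1$, so both are good by Lemma~\ref{lem:base}. Hence \eqref{eq:step} reads
\[
\mR_N(\Xi\Theta\Xi)=\gamma(N)\,\mR_N(\Xi\Theta\Xi).
\]
This operator is invertible on a nonzero space, so $\gamma(N)=1$.
\end{proof}

\begin{thm}\label{thm:rep}
Let $U\in\SL(2,\Z)$ with $c\neq0$, and let $\lambda,\mu\in I$. Then
\[
\mR(U)_{\lambda\mu}=\frac{(i\sign c)^P\eta^{-\Phi(U)}}{(\kappa|c|)^{l/2}v}
\sum_{w\in W}\det(w)\sum_{\nu\in\cY/c\cY}
e\bigl(Q_U(\lambda,w\mu+\kappa\nu)\bigr).
\]
The same formula holds with $Q_U(\lambda+\kappa\nu,w\mu)$ in place of
$Q_U(\lambda,w\mu+\kappa\nu)$.
\end{thm}

\begin{proof}
We show by induction on $|c|$ that $U$ is good. By Lemma~\ref{lem:base} we may
assume $-|c|\leq a<0$. The matrix $\Xi^{-1}U$ has first column $(c,-a)$. Since
$a$ and $c$ are coprime, either $-a=1$ or $0<-a<|c|$. So $\Xi^{-1}U$ is good,
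by Lemma~\ref{lem:base} or by induction, and $U$ is good by
Lemma~\ref{lem:main}. Lemma~\ref{lem:support} now gives the first formula.

For $x,y\in X$ and $\nu\in\cY$, the difference
\[
Q_U(x+d\kappa\nu,y+\kappa\nu)-Q_U(x,y)=2b\la x,\nu\ra+bd\kappa|\nu|^2
\]
is even. Hence $e(Q_U(\lambda,w\mu+\kappa\nu))=e(Q_U(\lambda-d\kappa\nu,w\mu))$.
The function $e(Q_U(\lambda+\kappa\nu,w\mu))$ depends only on $\nu$ modulo
$c\cY$, by the computation in Lemma~\ref{lem:support} with the variables
exchanged. As $\nu\mapsto-d\nu$ permutes $\cY/c\cY$, the second formula follows.
\end{proof}

\begin{rem}
Theorem 2.6 and Corollary 2.7 of \cite{HT} list four expressions. Two are the
ones above, after the substitutions $\nu\mapsto w\nu$ and $w\mapsto w^{-1}$ in
the first. The other two come from writing $\kappa Q_U(x,y)$ as
$\frac ac|x-y/a|^2+\frac ba|y|^2$ if $a\neq0$, and as
$\frac dc|y-x/d|^2+\frac bd|x|^2$ if $d\neq0$.
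\end{rem}

We record two facts about the column $\mu=\rho$. The longest element of $W$
sends $\rho$ to $-\rho$ and has determinant $(-1)^P$, so
$f_\rho(-y)=(-1)^Pf_\rho(y)$. Since $Q_{-U}(x,y)=Q_U(x,-y)$ and
$C_{-U}=(-1)^PC_U$, we get $K_{-U}f_\rho=K_Uf_\rho$. Thus
\begin{equation}\label{eq:sign}
\mR(-U)_{\lambda\rho}=\mR(U)_{\lambda\rho}.
\end{equation}
Next, Weyl's denominator formula
\begin{equation}\label{eq:weyl}
\sum_{w\in W}\det(w)\,e(-2\la x,w\rho\ra)
=(-2i)^P\prod_{\alpha\in\Delta_+}\sin(\pi\la x,\alpha\ra)
\end{equation}
turns \eqref{eq:R} into
\begin{equation}\label{eq:dim}
\mR(\Xi)_{\lambda\rho}=\frac{2^P}{\kappa^{l/2}v}
\prod_{\alpha\in\Delta_+}\sin\frac{\pi\la\lambda,\alpha\ra}{\kappa}.
\end{equation}

\section{Seifert manifolds}\label{sec:seifert}

Our conventions are those of \cite[Sect.~2]{Hansen} and \cite[Sect.~3]{HT}. An
oriented Seifert manifold is written
\[
M=(\ep;g\,|\,b;(\alpha_1,\beta_1),\ldots,(\alpha_n,\beta_n)).
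\]
The base has genus $g$. It is orientable if $\ep=\mathrm o$ and non-orientable
if $\ep=\mathrm n$, and we put $a_{\mathrm o}=2$, $a_{\mathrm n}=1$. The number
$b$ is an integer, and each $(\alpha_j,\beta_j)$ is a pair of coprime integers
with $\alpha_j>0$. We allow $n=0$. The Seifert Euler number is
\[
E=-b-\sum_{j=1}^n\frac{\beta_j}{\alpha_j}.
\]

For normalized invariants one has $0<\beta_j<\alpha_j$. For non-normalized
invariants one drops this condition and takes $b=0$; a pair $(1,0)$ can then be
deleted without changing $M$. We treat the two cases together. If
$\ep=\mathrm o$ and $g=0$, then $M$ is obtained by surgery on an unknot with
coefficient $-b$ and on $n$ meridians of it with coefficients
$\alpha_j/\beta_j$.

\section{The RT--invariants of the Seifert $3$--manifolds}\label{sec:RT}

\rk{Modular categories}
Consider a modular category over $\C$ in the sense of \cite{Turaev}, with
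simple objects $V_\lambda$, $\lambda\in I$, unit object $V_0$, matrices $S$ and
$T$, and rank $\mD$. Put $\dim(\lambda)=S_{\lambda0}$ and
$\Delta=\sum_\lambda T_{\lambda\lambda}^{-1}\dim(\lambda)^2$. If $V=V_\lambda$
is self-dual, let $\varepsilon_\lambda=\pm1$ be the scalar by which
$x\mapsto x(\mathrm{id}_V\otimes\theta_V)c_{V,V}$ acts on
$\operatorname{Hom}(V\otimes V,V_0)$, where $\theta$ is the twist and $c$ the
braiding. Set $\chi_\lambda=1$ if $\ep=\mathrm o$. If $\ep=\mathrm n$, set
$\chi_\lambda=\varepsilon_\lambda^g$ for self-dual $V_\lambda$ and
$\chi_\lambda=0$ otherwise. (In \cite{HT} this weight is written
$b_\lambda^{(\ep)}\varepsilon_\lambda^{a_\ep g}$.)

Suppose that all $\beta_j\neq0$. For each $j$ choose a continued fraction
$\alpha_j/\beta_j=k_t-1/(k_{t-1}-\cdots-1/k_1)$, let $t_j$ be its length and
$s_j$ the sum of its entries, and put
\[
B_j=\Theta^{k_t}\Xi\cdots\Theta^{k_1}\Xi,\qquad G_j=T^{k_t}S\cdots T^{k_1}S.
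\]
The first column of $B_j$ is $\pm(\alpha_j,\beta_j)$. Evaluating the definition
of the RT--invariant $\tau$ on a surgery link for $M$ gives the following.

\begin{thm}[{Hansen \cite[Theorem 4.1]{Hansen}}]\label{thm:hansen}
We have
\[
\tau(M)=(\Delta\mD^{-1})^{\sigma}\,\mD^{a_\ep g-2-\sum_jt_j}
\sum_{\lambda\in I}\chi_\lambda\,T_{\lambda\lambda}^{-b}\,
\dim(\lambda)^{2-n-a_\ep g}\prod_{j=1}^n(SG_j)_{\lambda0},
\]
where
\[
\sigma=(a_\ep-1)\sign E+\sum_{j=1}^n\Bigl(\sign\beta_j+\frac{s_j-\Phi(B_j)}{3}\Bigr).
\]
\end{thm}

\rk{Simple Lie algebras}
Let $m\in\{1,2,3\}$ be the ratio of the squared lengths of the long and short
roots of $\frg$, and let $r=m\kappa$ with $\kappa\geq\ch$. The invariant
$\tau_r^{\frg}$ comes from the modular category of $U_q(\frg)$ at
$q=e^{\pi i/r}$. Index its simple objects by their highest weights plus $\rho$.
The index set is then the set $I$ of Sect.~\ref{sec:rep}, and the unit object
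has index $\rho$. With the rank $\mD=\mR(\Xi)_{\rho\rho}^{-1}$, the data of
\cite[Theorem 3.3.20]{BK} read, in the conventions of \cite{Turaev},
\begin{equation}\label{eq:data}
S=\mD\,\mR(\Xi),\qquad T=\omega\,\mR(\Theta),\qquad
\Delta\mD^{-1}=\omega^{-3},\qquad \omega=\eta\,e(-|\rho|^2/\kappa).
\end{equation}

\begin{thm}\label{thm:seifert}
Let $M=(\ep;g\,|\,b;(\alpha_1,\beta_1),\ldots,(\alpha_n,\beta_n))$, with
normalized or non-normalized invariants. Put $\mathcal A=\prod_j\alpha_j$, and
let $\beta_j^*$ be an inverse of $\beta_j$ modulo $\alpha_j$. Then
\begin{align*}
\tau_r^{\frg}(M)={}&e\Bigl(\frac{|\rho|^2}{\kappa}
 \Bigl[3(a_\ep-1)\sign E-E-\sum_{j=1}^n\dS(\beta_j/\alpha_j)\Bigr]\Bigr)\\
&\times\frac{i^{nP}\,\kappa^{l(a_\ep g/2-1)}\,\eta^{3(1-a_\ep)\sign E}}
 {2^{P(n+a_\ep g-2)}\,v^{2-a_\ep g}\,\mathcal A^{l/2}}\\
&\times\sum_{\lambda\in I}\chi_\lambda
 \Bigl(\prod_{\alpha\in\Delta_+}\sin\frac{\pi\la\lambda,\alpha\ra}{\kappa}\Bigr)^{2-n-a_\ep g}
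 e\Bigl(\frac{E|\lambda|^2}{\kappa}\Bigr)\prod_{j=1}^nF_j(\lambda),
\end{align*}
where
\[
F_j(\lambda)=\sum_{w\in W}\ \sum_{\nu\in\cY/\alpha_j\cY}\det(w)\,
e\Bigl(-\frac{\beta_j^*}{\alpha_j}\bigl(\kappa|\nu|^2+2\la w\rho,\nu\ra\bigr)
-\frac{2\la\lambda,\kappa\nu+w\rho\ra}{\kappa\alpha_j}\Bigr).
\]
\end{thm}

Multiplying out $\prod_jF_j(\lambda)$ gives the multiple sum in
\cite[Theorem 4.3]{HT}.

\begin{proof}
By \eqref{eq:weyl}, deleting a pair $(1,0)$ does not change the right-hand
side, so we may assume that all $\beta_j\neq0$. Let $N_j=\pm\Xi B_j$, with the
sign chosen so that the first column is $(-\beta_j,\alpha_j)$. The sum $F_j$
depends only on $\beta_j^*$ modulo $\alpha_j$, so we may take the lower right
entry of $N_j$ to be $-\beta_j^*$. Then \eqref{eq:Phi} and the definition of
$\Phi$ give
\begin{equation}\label{eq:PhiN}
\Phi(B_j)-3\sign\beta_j=\Phi(N_j)
=\dS(\beta_j/\alpha_j)-\frac{\beta_j+\beta_j^*}{\alpha_j}.
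\end{equation}
In particular $3\sigma=3(a_\ep-1)\sign E+\sum_j(s_j-\Phi(N_j))$. By
\eqref{eq:data} and \eqref{eq:sign},
\[
\dim(\lambda)=\mD\,\mR(\Xi)_{\lambda\rho},\qquad
(SG_j)_{\lambda\rho}=\mD^{t_j+1}\omega^{s_j}\mR(N_j)_{\lambda\rho}.
\]
When we insert these in Theorem~\ref{thm:hansen}, all powers of $\mD$ and all
$\omega^{s_j}$ cancel:
\begin{equation}\label{eq:compact}
\tau_r^{\frg}(M)=\omega^{3(1-a_\ep)\sign E}\sum_{\lambda\in I}\chi_\lambda\,
T_{\lambda\lambda}^{-b}\,\bigl(\mR(\Xi)_{\lambda\rho}\bigr)^{2-n-a_\ep g}
\prod_{j=1}^n\omega^{\Phi(N_j)}\mR(N_j)_{\lambda\rho}.
\end{equation}
Apply the first formula of Theorem~\ref{thm:rep} to $N_j$, and expand
$|w\rho+\kappa\nu|^2$. The powers of $\eta$ cancel, and \eqref{eq:PhiN} gives
\[
\omega^{\Phi(N_j)}\mR(N_j)_{\lambda\rho}=\frac{i^P}{(\kappa\alpha_j)^{l/2}v}\,
e\Bigl(-\frac{|\rho|^2}{\kappa}\dS(\beta_j/\alpha_j)
-\frac{\beta_j}{\alpha_j}\cdot\frac{|\lambda|^2-|\rho|^2}{\kappa}\Bigr)F_j(\lambda).
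\]
The terms in $\beta_j/\alpha_j$ combine with
$T_{\lambda\lambda}^{-b}=e(-b(|\lambda|^2-|\rho|^2)/\kappa)$ to give
$e(E(|\lambda|^2-|\rho|^2)/\kappa)$. Substituting \eqref{eq:dim} and the value
of $\omega$ in \eqref{eq:compact} completes the proof.
\end{proof}

\section{The case of lens spaces}\label{sec:lens}

For coprime integers $p\neq0$ and $q$, let $L(p,q)$ be the result of surgery on
the unknot with coefficient $-p/q$. We recover \cite[Theorem 5.1]{HT}.

\begin{thm}\label{thm:lens}
We have
\begin{align*}
\tau_r^{\frg}(L(p,q))={}&\frac{(2\sign p)^P}{(\kappa|p|)^{l/2}v}\,
e\Bigl(\frac{|\rho|^2}{\kappa}\dS(q/p)\Bigr)\\
&\times\sum_{\nu\in\cY/p\cY}
e\Bigl(\frac qp\bigl(\kappa|\nu|^2+2\la\rho,\nu\ra\bigr)\Bigr)
\prod_{\alpha\in\Delta_+}\sin\frac{\pi\la\rho+\kappa\nu,\alpha\ra}{p\kappa}.
\end{align*}
\end{thm}

\begin{proof}
Both sides depend only on $q$ modulo $p$, so let $q>0$. A slam-dunk identifies
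$L(p,q)$ with $(\mathrm o;0\,|\,0;(q,p))$, for which $E=-p/q$. The matrix
$U=-\Xi N_1$ has first column $(q,p)$, and $\Phi(U)=\Phi(N_1)+3\sign p$. Since
$\mR(\Xi)$ is symmetric, \eqref{eq:compact} and \eqref{eq:sign} give
\[
\tau_r^{\frg}(L(p,q))=\omega^{\Phi(U)}\mR(U)_{\rho\rho}.
\]
Now use the second formula of Theorem~\ref{thm:rep}, the identity
$(q+d)/p-\Phi(U)=\dS(q/p)$, and \eqref{eq:weyl}.
\end{proof}

\begin{cor}
There are entire functions $\phi_\nu$, independent of $\kappa$, such that
\[
\tau_r^{\frg}(L(p,q))=\kappa^{-l/2}\sum_{\nu\in\cY/p\cY}
e\bigl(\kappa q|\nu|^2/p\bigr)\,\phi_\nu(1/\kappa)
\]
for all $\kappa\geq\ch$. The order of vanishing of $\phi_\nu$ at $0$ is the
number of $\alpha\in\Delta_+$ with $\la\nu,\alpha\ra\in p\Z$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:lens} we may take $\phi_\nu(t)$ to be
\[
\frac{(2\sign p)^P}{|p|^{l/2}v}\,
e\Bigl(\frac{2q}{p}\la\rho,\nu\ra+t\,\dS(q/p)|\rho|^2\Bigr)
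\prod_{\alpha\in\Delta_+}\sin\frac{\pi\la\nu+t\rho,\alpha\ra}{p}.\qedhere
\]
\end{proof}

The Taylor series of the $\phi_\nu$ give the full asymptotic expansion. Since
$L(p,q)\cong L(p,q^*)$ when $qq^*\equiv1\pmod p$, one may replace $q$ by $q^*$,
as is done in \cite[Corollary 5.5]{HT}.

\section*{Appendix}

In Lemma~\ref{lem:main} we deduced $\gamma(N)=1$ from the fact that $\mR_N$
respects the relation $\Xi\Theta\Xi=\Theta^{-1}\Xi\Theta^{-1}$. The value can
also be checked directly. The strange formula $|\rho|^2/\ch=(2P+l)/12$ gives
$\eta^3=i^Pe(l/4)$, so for $N>0$ the equation $\gamma(N)=1$ says that
\[
N^{l/2}\,v\,\Av_u\,e(|u|^2/N)=e(l/4).
\]
This is Milgram's formula \cite[Appendix 4]{MH} for the even lattice
$\sqrt N\,\cY$, and its classical proof is short. Poisson summation gives
\[
\sum_{u\in X}e(z|u|^2)=v\,(i/z)^{l/2}\sum_{\nu\in\cY}e(-|\nu|^2/z)
\qquad(\operatorname{Im}z>0).
\]
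Take $z=1/N+it$ with $t>0$. As $N|\nu|^2$ is even, the summand on the right
equals $\exp(-\pi tN^2|\nu|^2/(1+itN))$. Multiply both sides by $t^{l/2}$ and
let $t\to0$. The right side, and the left side on each coset of $N\cY$, become
Riemann sums for Gaussian integrals. The limit on the left is
$v\Av_ue(|u|^2/N)$, and the limit on the right is
$(iN)^{l/2}N^{-l}=e(l/4)N^{-l/2}$.

\end{document}
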